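\documentclass[10pt, letterpaper]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\uniirr}{uni.irr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\LM}{LM}

\begin{document}

\title{The covering gonalities of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

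\begin{abstract}
A smooth plane curve of degree $d$ has gonality $d-1$. For a smooth hypersurface of degree $d$ in $\PP^{n+1}$, the covering gonality is known to be at least $d-n$, and to be about $d-2\sqrt n$ if the hypersurface is very general. In this paper, we determine all the values that it takes when $d\ge 4n$: they are exactly the integers from $d-n$ to the very general value. We also show that the unirational degree of irrationality takes exactly the values $d-n,\dots,d-1$. The examples are built from a chain polynomial. They show that the bound $d-n$ is sharp for smooth hypersurfaces in every dimension and every degree $d\ge n+2$.
\end{abstract}

\maketitle

\section{Introduction}

The gonality of a curve is the least degree of a map from its normalization onto $\PP^1$. One can think of it as a measure of how far the curve is from being rational. By a classical theorem of Max Noether, all smooth plane curves of degree $d\geq 2$ have the same gonality, namely $d-1$.

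In higher dimensions there are several such measures, and we will focus on two of them. The \emph{covering gonality} $\covgon(X)$ of an $n$-dimensional variety $X$ is the least gonality of a family of curves covering $X$. The \emph{unirational degree of irrationality} $\uniirr(X)$ is the least degree of a rational cover of $\PP^n$ which dominates $X$. The first equals $1$ exactly when $X$ is uniruled, and the second exactly when $X$ is unirational.

Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d\ge n+2$. Bastianelli--De Poi--Ein--Lazarsfeld--Ullery proved in \cite{BDELU} that $\covgon(X)\ge d-n$. Together with the elementary inequalities, this gives
\begin{equation}\label{e:bounds}
d-n\le \covgon(X)\le\uniirr(X)\le d-1 .
\end{equation}
Much more is known if $X$ is very general and $d\ge 2n+2$. In this case Yang \cite{Ya} showed that $\uniirr(X)=d-1$. We denote the covering gonality of a very general hypersurface by $\gamma(n,d)$. Bastianelli--Ciliberto--Flamini--Supino \cite{BCFS} showed that
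\begin{equation}\label{e:BCFS}
d-\Big\lfloor \frac{\sqrt{16n+9}-1}{2}\Big\rfloor\le\gamma(n,d)\le d-\Big\lfloor \frac{\sqrt{16n+1}-1}{2}\Big\rfloor .
\end{equation}
The two sides agree unless $n$ has the form $4\alpha^2+3\alpha$ or $4\alpha^2+5\alpha+1$.

Noether's theorem, however, concerns \emph{every} smooth plane curve. The results above leave open which values occur for arbitrary smooth hypersurfaces. For $n\ge4$ they do not even decide whether the bound $d-n$ is attained. Our main result answers these questions in large degree.

\begin{customthm}{1}\label{thm1}
Let $n\ge2$ and $d\ge 4n$. As $X$ ranges over the smooth hypersurfaces of degree $d$ in $\PP^{n+1}$,
\begin{enumerate}
\item the values of $\covgon(X)$ are exactly the integers $c$ with $d-n\le c\le\gamma(n,d)$;
\item the values of $\uniirr(X)$ are exactly the integers $c$ with $d-n\le c\le d-1$.
\end{enumerate}
\end{customthm}

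The examples are easy to write down. For $2\le k\le n$ we take coordinates $x_0,\dots,x_k,y_0,\dots,y_{n-k}$ and consider the hypersurface
\[
X_G:\quad x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_{k-1}^{d-1}x_k+x_k^{d-1}y_0+G=0,
\]
where $G$ is a form of degree $d$ in the ideal $(y_0,\dots,y_{n-k})^k$. We will show that for very general $G$,
\begin{equation}\label{e:values}
\covgon(X_G)=\min\{d-k,\gamma(n,d)\}\qquad\text{and}\qquad \uniirr(X_G)=d-k .
\end{equation}

The upper bound comes from lines which meet $X_G$ with multiplicity $k$ at a point of the linear space $M=\{y=0\}$. The monomials of the chain are part of a system of coordinates on the torus of $\PP^{n+1}$, and in these coordinates the contact conditions become linear. This gives a \emph{rational} family of such lines which fills up $\PP^{n+1}$. It is only at this step that the form of the chain matters, and the step works for all $d\ge n+2$. For the lower bound, we show that all curves of gonality at most $n$ on $X_G$ lie in $M$, and we then count the focal points of a family of lines.

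In Section~\ref{sec:measures} we recall the facts that we need and introduce the hypersurfaces. We construct the lines in Section~\ref{sec:lines}, and in Section~\ref{sec:lower} we establish the lower bound and prove Theorem~\ref{thm1}. Section~\ref{sec:consequences} contains several consequences. For example, we obtain smooth Calabi--Yau hypersurfaces over $\QQ$, in every dimension $n\geq 2$, whose quadratic points are Zariski dense.

\subsection{Related Work}
For surfaces in $\PP^3$, the covering gonality was computed by Lopez--Pirola \cite{LP}, and the other measures of irrationality were studied by Bastianelli \cite{Ba}.

In \cite[Example 1.7]{BDELU} it is observed that the bound $d-n$ is attained by smooth hypersurfaces when $n\le3$. It is also shown there to be attained in every dimension if one allows canonical singularities, by projecting from a point of multiplicity $n$. We are not aware of a published smooth example with $n\ge4$.

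In \cite{BCFS} it is shown that covering curves of low gonality on a very general hypersurface lie on cones of highly tangent lines. On our hypersurfaces the point of contact is also allowed to move inside $M$, and this accounts for the new values. We do not resolve the ambiguity in \eqref{e:BCFS} for the exceptional values of $n$, and our proof does not depend on the value of $\gamma(n,d)$. More recently, Hiault \cite{Hi} has studied very general hypersurfaces in products of projective spaces, and Chen--Lazarsfeld--Moretti \cite{CLM} have studied curves through many general points. We refer to Chen--Martin \cite{CM} for a survey.

Several of our tools come from earlier work. The passage from correspondences to families of lines is due to Lopez--Pirola \cite{LP} and Bastianelli--Cortini--De Poi \cite{BCD}. The use of highly tangent lines along a rational subvariety goes back to Segre's unirational quartic threefold \cite{Se}, and Shioda \cite{Sh} used monomial substitutions to study hypersurfaces with few monomials. Lemma~\ref{l:curves} adapts the normal bundle method of Clemens, Ein and Voisin \cite{Cl,Ein,Vo} to a linear system with a base locus. Lemma~\ref{l:focal} is a variant of the classical count of focal points, forms of which also appear in \cite{BCD,BDELU}.

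\section{Measures of irrationality}\label{sec:measures}

We begin with the definitions. We work over $\CC$ unless stated otherwise, and varieties are irreducible. Throughout, $n\ge2$ and $d\ge n+2$, and we write $\PP=\PP^{n+1}=\PP(V)$. A smooth hypersurface of degree $d$ in $\PP$ has a nonzero holomorphic $n$-form, so it is not uniruled.

Let $X$ be a projective variety of dimension $n$. Its \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\PP^n$. Then $\uniirr(X)$ is the minimum of $\irr(Z)$ over all $n$-dimensional varieties $Z$ which dominate $X$.

If $B$ is another variety of dimension $n$, a \emph{correspondence of degree $c$ over $B$} is an $n$-dimensional closed subvariety $Z\subset B\times X$ which dominates both factors and has degree $c$ over $B$. We regard its general fiber $Z_u$ as a set of $c$ points of $X$. We will use the following standard reformulations.
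\begin{itemize}
\item $\uniirr(X)$ is the least degree of a correspondence over $\PP^n$.
\item $\covgon(X)$ is the least degree of a correspondence over a variety of the form $T\times\PP^1$.
\end{itemize}
Indeed, a variety which dominates both $B$ and $X$ may be replaced by its image in $B\times X$ without raising the degree. For the second statement, one also uses that the pencils on a covering family of curves can be chosen algebraically after a generically finite base change, and that gonality does not increase under dominant maps of curves.

Covering gonality can only drop under specialization, by \cite[Proposition 2.2]{GK}. Hence every smooth hypersurface $X\subset\PP$ of degree $d$ satisfies
\begin{equation}\label{e:semicont}
\covgon(X)\le\gamma(n,d).
\end{equation}

\subsection{Congruences of lines}
By a \emph{congruence} we mean a family of lines $\ell_u\subset\PP$, parametrized by an $n$-dimensional variety $B$, whose union is dense in $\PP$. The map from $B$ to the Grassmannian is then generically finite. We will freely replace $B$ by a dense open subset.

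Correspondences of low degree give rise to congruences, by the following theorem.

\begin{thm}[Bastianelli--Cortini--De Poi {\cite[\S\S 2 and 4]{BCD}}]\label{t:BCD}
Let $X\subset\PP$ be a smooth hypersurface of degree $d\ge2n+1$. Let $Z$ be a correspondence of degree $c\le d-2$ over a uniruled variety $B$.
\begin{enumerate}
\item We have $c\ge d-n$, and for general $u\in B$ the points of $Z_u$ span a line $\ell_u$.
\item If $Z$ is the graph of a rational map $X\dashrightarrow B=\PP^n$, then a general point of $\PP$ lies on exactly one of the lines $\ell_u$.
\end{enumerate}
\end{thm}

The first part is stated in \cite{BCD} for correspondences with null trace. This condition holds here, because a smooth projective model of $B$ has no nonzero holomorphic $n$-form. See also \cite[\S3]{BDELU}. Notice that the lines in part (1) always form a congruence: the closure of their union is irreducible and contains $X$, and it cannot equal $X$, which is not uniruled.

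In the other direction, we have the following lemma.

\begin{lem}\label{l:residual}
Let $X\subset\PP$ be a smooth hypersurface of degree $d$, let $B$ be a congruence, and let $p:B\to X$ be a morphism which is not dominant. Suppose that $\ell_u$ meets $X$ at $p(u)$ with multiplicity at least $j\ge1$. Then $X$ has a correspondence $Z$ of degree at most $d-j$ over $B$, with $Z_u\le X\cdot\ell_u-j\,p(u)$ for general $u$.
\end{lem}

\begin{proof}
Passing to a birational model, we may assume that $B$ is smooth and projective. Let $\Phi\subset B\times\PP$ be the universal line. The projection $\mu:\Phi\to\PP$ is surjective, so some component $Z$ of the divisor $\mu^*X$ maps onto $X$. This component dominates $B$, since otherwise it would be a union of lines and $X$ would be uniruled. The divisor $\mu^*X$ has degree $d$ over $B$, and it contains the graph of $p$ with multiplicity at least $j$. Since $p$ is not dominant, this graph is different from $Z$.
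\end{proof}

\subsection{Hypersurfaces built from a chain polynomial}\label{ss:chain}
Fix an integer $k$ with $2\le k\le n$, and take coordinates $x_0,\dots,x_k,y_0,\dots,y_{n-k}$ on $\PP$. We use the following notation:
\begin{itemize}
\item $M=\{y_0=\dots=y_{n-k}=0\}\cong\PP^k$,
\item $f=x_0^{d-1}x_1+\dots+x_{k-1}^{d-1}x_k+x_k^{d-1}y_0$,
\item $W$ is the space of forms of degree $d$ in the ideal $(y_0,\dots,y_{n-k})^k$,
\item $X_G=\{f+G=0\}$ for $G\in W$.
\end{itemize}

\begin{lem}\label{l:smooth}
The hypersurface $X_G$ is smooth for $G=\sum_i y_i^d$, and hence for general $G\in W$. For every $G\in W$, the hypersurface $X_G\cap M$ of $M$ has exactly one singular point.
\end{lem}

\begin{proof}
Let $F=f+\sum_i y_i^d$, and consider a zero of all the partial derivatives of $F$. The equations $x_i\,\partial F/\partial x_i=0$ for $i=0,\dots,k$ show in turn that each monomial of $f$ vanishes. The equations $y_i\,\partial F/\partial y_i=0$ then give $y_i=0$ for all $i$. Now $\partial F/\partial y_0=0$ gives $x_k=0$, and the equations $\partial F/\partial x_i=0$ for $i=k,\dots,1$ give $x_{k-1}=\dots=x_0=0$ in turn.

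For the second statement, $X_G\cap M$ is defined by $\sum_{i<k}x_i^{d-1}x_{i+1}$. The same descending argument shows that its singular locus is given by $x_0=\dots=x_{k-1}=0$.
\end{proof}

\section{The Lines of High Contact}\label{sec:lines}

In this section we prove the upper bound needed for Theorem~\ref{thm1}. Here we assume only that $d\ge n+2$, and $G$ need not be general.

\begin{thm}\label{t:upper}
There is a congruence, defined over $\QQ$ and parametrized by an open subset $B\subset\Aff^n$, with the following property. Each line $\ell_u$ meets $M$ in one point, and for every $G\in W$ the restriction of $f+G$ to $\ell_u$ vanishes to order at least $k$ at that point. Consequently,
\[
\uniirr(X_G)\le d-k
\]
whenever $X_G$ is smooth.
\end{thm}

We will look for lines of the form
\begin{equation}\label{e:line}
x_i=c_i(t+\beta_i)\quad(0\le i\le k),\qquad y_i=e_it\quad(0\le i\le n-k),
\end{equation}
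where $t$ is the parameter on the line. Put $c_{k+1}=e_0$ and $\beta_{k+1}=0$. The restriction of $f$ to this line is
\begin{equation}\label{e:restriction}
\sum_{i=0}^k m_i\,\varphi_i(t),\qquad\text{where}\quad m_i=c_i^{d-1}c_{i+1}\quad\text{and}\quad\varphi_i(t)=(t+\beta_i)^{d-1}(t+\beta_{i+1}).
\end{equation}
The coefficient of $t^j$ in $\varphi_i$ is
\[
a_{ji}=\binom{d-1}{j}\beta_i^{d-1-j}\beta_{i+1}+\binom{d-1}{j-1}\beta_i^{d-j}.
\]
Consider the matrix $(a_{ji})$ with rows $0\le j\le k-1$ and columns $0\le i\le k$. Let $\Delta_i\in\QQ[\beta_0,\dots,\beta_k]$ be the minor obtained by deleting column $i$. By Cramer's rule,
\begin{equation}\label{e:cramer}
\sum_{i=0}^k(-1)^i\Delta_i\,\varphi_i(t)\equiv0\pmod{t^k}.
\end{equation}
Before proving the theorem, we need one fact about these minors.

\begin{lem}\label{l:minors}
The polynomials $\Delta_i$ are nonzero, and the rational map $(\Delta_0:\dots:\Delta_k):\Aff^{k+1}\dashrightarrow\PP^k$ is dominant.
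\end{lem}

\begin{proof}
We write $\LM$ for the leading monomial in the lexicographic order with $\beta_0>\dots>\beta_k$. Then
\[
\LM(a_{0i})=\beta_i^{d-1}\beta_{i+1}\ \ (i<k),\qquad a_{0k}=0,\qquad \LM(a_{ji})=\beta_i^{d-j}\ \ (j\ge1).
\]
Consider the minor with columns $i_0<\dots<i_{k-1}$. Since $k\ge2$, we have $i_0<k$. We claim that the diagonal term $\prod_j a_{j,i_j}$ of its expansion has a strictly larger leading monomial than every other term.

The first variable that appears is $\beta_{i_0}$, and it appears only in column $i_0$. Its exponent there is $d-1$ in rows $0$ and $1$, and is smaller in the other rows. So we need only consider terms which match column $i_0$ with row $0$ or row $1$. In the first case, the other columns contribute $\prod_{l\ge1}\beta_{i_l}^{d-j_l}$ for some permutation $(j_l)$ of $1,\dots,k-1$, and this is largest exactly when $j_l=l$ for all $l$. In the second case, we look at the next variable $\beta_{i_0+1}$. If $i_1=i_0+1$, its exponent is at most $d-1$, while in the diagonal term it is $d$. If $i_1>i_0+1$, its exponent is $0$, while in the diagonal term it is $1$. This proves the claim.

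Thus the minors are nonzero, with
\[
\LM(\Delta_0)=\beta_1^{d-1}\beta_2\prod_{l=2}^k\beta_l^{d-l+1},\qquad
\LM(\Delta_i)=\beta_0^{d-1}\beta_1\prod_{l=1}^{i-1}\beta_l^{d-l}\prod_{l=i+1}^k\beta_l^{d-l+1}\quad(i\ge1).
\]
The successive quotients are
\[
\frac{\LM(\Delta_1)}{\LM(\Delta_0)}=\frac{\beta_0^{d-1}}{\beta_1^{d-2}\beta_2},\qquad
\frac{\LM(\Delta_{i+1})}{\LM(\Delta_i)}=\Big(\frac{\beta_i}{\beta_{i+1}}\Big)^{d-i}\quad(1\le i\le k-1).
\]
They are multiplicatively independent, because their exponents in $\beta_0,\dots,\beta_{k-1}$ form a triangular matrix with nonzero diagonal. Therefore distinct monomials of the same degree in $\Delta_0,\dots,\Delta_k$ have distinct leading monomials. It follows that the $\Delta_i$ satisfy no nonzero homogeneous relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $B^+$ be the open subset of the affine space with coordinates $\beta_0,\dots,\beta_k,\lambda,e_1,\dots,e_{n-k}$ on which all coordinates and all $\Delta_i$ are nonzero. On $B^+$ we define
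\[
m_i=(-1)^i\lambda\Delta_i,\qquad c_0=1,\qquad c_{i+1}=m_i/c_i^{d-1}\quad(0\le i\le k),\qquad e_0=c_{k+1}.
\]
Notice that no roots have to be extracted. Equation~\eqref{e:line} now defines a family of lines over $B^+$. Each of them meets $M$ only at $t=0$. By \eqref{e:restriction} and \eqref{e:cramer}, the restriction of $f$ is divisible by $t^k$. The same holds for every $G\in W$, since each $y_i$ is divisible by $t$.

Next we check that these lines fill up $\PP$. The point $t=\infty$ of the line is
\[
(1:c_1:\dots:c_k:e_0:\dots:e_{n-k}).
\]
The recursion above shows that $m_0,\dots,m_k,e_1,\dots,e_{n-k}$ are coordinates on the torus of such points. By Lemma~\ref{l:minors}, the map $(\beta,\lambda)\mapsto(m_0,\dots,m_k)$ is dominant. So the points $t=\infty$ are already dense in $\PP$.

Thus the evaluation map $B^+\times\PP^1\to\PP$ is dominant. Choose a $\QQ$-point $(u,t)$ at which its differential is surjective. The differential is nonzero on the tangent space of $\PP^1$. Hence there is an $n$-dimensional affine subspace through $u$, defined over $\QQ$, whose intersection $B$ with $B^+$ still gives a dominant map $B\times\PP^1\to\PP$. This is the required congruence.

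Finally, the point of contact lies in $M$, so it does not dominate $X_G$. Lemma~\ref{l:residual} gives a correspondence of degree at most $d-k$ over the rational variety $B$.
\end{proof}

When $k=n$, the space $M$ is the hyperplane $y_0=0$, and we can compare Theorem~\ref{t:upper} with \eqref{e:bounds}.

\begin{cor}\label{c:sharp}
Let $n\ge2$ and $d\ge n+2$, and let $H$ be a form of degree $d-n$ such that the hypersurface
\[
X:\quad x_0^{d-1}x_1+\dots+x_{n-1}^{d-1}x_n+x_n^{d-1}y+y^nH(x_0,\dots,x_n,y)=0
\]
is smooth, for example $H=y^{d-n}$. Then $\covgon(X)=\uniirr(X)=d-n$. \qed
\end{cor}

\begin{rem}
The form $H$ depends on $\binom{d+1}{n+1}$ parameters. For fixed $n$ and growing $d$, this is asymptotic to the dimension $\binom{d+n+1}{n+1}$ of the space of all forms of degree $d$.
\end{rem}

\section{The Lower Bound}\label{sec:lower}

Throughout this section we assume that $d\ge4n$. We keep the notation of Section~\ref{ss:chain}, we take $G\in W$ very general, and we write $F=f+G$ and $X=X_G$. Our aim is to describe the correspondences of low degree on $X$.

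\begin{thm}\label{t:structure}
Let $Z$ be a correspondence of degree $d-j$ over a uniruled variety $B$, where $j\ge2$. Then $j\le n$. After shrinking $B$, the lines $\ell_u$ spanned by the fibers $Z_u$ satisfy
\[
X\cdot\ell_u=Z_u+a\,p(u)+b\,q(u)
\]
for some integers $a,b\ge0$ with $a+b=j$. Here $p:B\to X\cap M$ is a morphism, defined if $a>0$, and $q:B\to X\setminus M$ is a morphism, defined if $b>0$. Moreover:
\begin{enumerate}
\item $q$ is constant on every rational curve in $B$;
\item if $B$ is rational, then $b=0$;
\item if $a>0$, then $j\le k$.
\end{enumerate}
\end{thm}

A rational curve in $B$ is not required to be complete. The proof rests on two lemmas. The first locates the curves of small gonality on $X$.

\begin{lem}\label{l:curves}
Every irreducible curve in $X$ which is not contained in $M$ has gonality at least $d-2n-k+1$. In particular, its gonality is greater than $n$.
\end{lem}

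\begin{proof}
Let $h:C\to X\subset\PP$ be the normalization of such a curve, and let $L=h^*\cO(1)$. Let $N$ be the quotient of the normal sheaf $h^*T_{\PP}/T_C$ by its torsion. This is a globally generated vector bundle of rank $n$, and
\begin{equation}\label{e:detN}
\det N=L^{n+2}\otimes K_C(-R),
\end{equation}
where $R\ge0$ is the ramification divisor of $h$. The differential of $F$ induces a map $\partial F:N\to L^d$.

We first use the assumption that $G$ is very general. Consider the locus of integral curves in the relative Hilbert scheme of the family of all $X_G$ over $W$. By generic smoothness and Noetherian induction, it is a countable union of smooth locally closed subvarieties $T$ with two properties: the normalizations of the curves form a smooth family over $T$, and the map $T\to W$ is either smooth or not dominant. A very general $G$ avoids the images of the maps that are not dominant. Hence $h$ deforms to first order with $X$ in every direction of $W$. Differentiating the equation $F\circ h=0$, we obtain a linear map $\sigma:W\to H^0(C,N)$ such that
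\[
\partial F(\sigma(G'))=h^*G'\qquad\text{for all }G'\in W.
\]

Let $A\subset N$ be the saturation of the subsheaf generated by $\sigma(W)$. Choose a coordinate $y_i$ which does not vanish identically on $C$. Since $W$ contains $y_i^k$ times every form of degree $d-k$, the map $\partial F$ gives an exact sequence
\[
0\to A_0\to A\to L^d(-D)\to0\qquad\text{with}\quad 0\le D\le k\operatorname{div}(h^*y_i).
\]
The rank $r$ of $A_0$ is at most $n-1$.

We claim that $A_0\otimes L$ is generated by global sections at a general point $c\in C$. The fiber of $A_0$ at $c$ consists of the values $\sigma(G')(c)$ for those $G'\in W$ which vanish at $h(c)$. Since $h(c)\notin M$, there are linear coordinates $z_0,\dots,z_{n+1}$ with
\[
h(c)=(1:0:\dots:0)\qquad\text{and}\qquad M=\{z_0=\dots=z_{n-k}=0\}.
\]
The forms in $W$ which vanish at $h(c)$ are spanned by monomials $z_lQ\in W$ with $l\ne0$. For such a monomial, $z_0Q$ also lies in $W$. Then
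\[
h^*z_0\cdot\sigma(z_lQ)-h^*z_l\cdot\sigma(z_0Q)
\]
is a global section of $A_0\otimes L$, and its value at $c$ is $\sigma(z_lQ)(c)\otimes h^*z_0$. This proves the claim.

It follows that $\det A_0\otimes L^r$ has a nonzero section. The same is true of $L^k(-D)$, and of $\det(N/A)$ because $N$ is globally generated. We substitute
\[
\det N=\det A_0\otimes L^d(-D)\otimes\det(N/A)
\]
into \eqref{e:detN} and use $r\le n-1$. We find that $K_C\cong L^{s}(E)$, where $E\ge0$ and $s=d-2n-1-k\ge0$. Since $h$ is birational onto its image, the sections of $K_C$ separate any $s+1$ points of a dense open subset of $C$. By Riemann--Roch, $\gon(C)\ge s+2$ (see \cite[Lemma 1.3]{BDELU}). Finally, $d-2n-k+1\ge n+1$, because $d\ge4n$ and $k\le n$.
\end{proof}

The second lemma limits the total order of contact of a congruence which meets $X\cap M$.

\begin{lem}\label{l:focal}
Let $B$ be a congruence, and let $p:B\to X\cap M$ be a morphism such that $\ell_u$ meets $X$ at $p(u)$ with multiplicity at least $a\ge1$. Then $a\le k$.

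Suppose in addition that $q:B\to X\setminus M$ is a morphism which is not dominant, and that $\ell_u$ meets $X$ at $q(u)$ with multiplicity at least $b\ge1$. Then $a+b\le k$.
\end{lem}

\begin{proof}
Suppose first that $p$ is constant. A general line through $p$ is transverse to $X$, so $a=1$. Also $q$ cannot exist, because the lines joining $p$ to $q(B)$ sweep out a variety of dimension at most $n$. We may therefore assume that $p$ is not constant.

Fix a general point $u\in B$. The line $\ell=\ell_u$ is not contained in $M$. By Lemma~\ref{l:smooth}, $p(u)$ is a smooth point of $X\cap M$. The first order deformations of $\ell$ give a map
\[
\chi:T_uB\otimes\cO_\ell\to N_{\ell/\PP}\cong\cO_\ell(1)^{\oplus n}.
\]
Since the lines fill up $\PP$, generic smoothness shows that $\det\chi$ is a nonzero form of degree $n$ on $\ell$. We will estimate its order of vanishing at $p(u)$ and at $q(u)$.

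\smallskip
\noindent\textbf{Order at $p(u)$.} Near $u$, parametrize the lines as $\tilde p+t\tilde v$, where $\tilde p$ and $\tilde v$ are holomorphic maps to $V$ and $\tilde p$ lifts $p$. Choose a basis $v_0,\dots,v_{n+1}$ of $V$ such that $v_0=\tilde p(u)$, $v_1=\tilde v(u)$, and $v_0,v_2,\dots,v_{k+1}$ span $M$. For $\xi\in T_uB$, write
\[
\partial_\xi\tilde p+t\,\partial_\xi\tilde v=\sum_{i=0}^{n+1}s^i_\xi(t)\,v_i .
\]
Then $\chi$ is given by the matrix $(s^i_\xi)$, with rows $2\le i\le n+1$ and with columns indexed by a basis of $T_uB$.

Let $F_i(t)$ be the derivative of $F$ in the direction $v_i$ at the point $v_0+tv_1$. The function $F(\tilde p+t\tilde v)$ is divisible by $t^a$ at all points near $u$. Differentiating along $\xi$, we get
\begin{equation}\label{e:contact}
\sum_{i=0}^{n+1}F_i\,s^i_\xi\equiv0\pmod{t^a}.
\end{equation}
Differentiating in $t$ shows that $t^{a-1}$ divides $F_1$, and Euler's formula then shows that $t^a$ divides $F_0$.

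Since $p$ takes values in $M$, the function $s^i_\xi$ is divisible by $t$ for $i=1$ and for $i\ge k+2$. Thus \eqref{e:contact} says that $\sum_{i\ge2}F_is^i_\xi$ is divisible by $t^a$. As $X\cap M$ is smooth at $p(u)$, we have $F_{l}(0)\ne0$ for some $2\le l\le k+1$. We replace row $l$ by $\sum_{i\ge2}F_is^i_\xi$, which multiplies the determinant by a unit at $t=0$. Now one row is divisible by $t^a$, and the $n-k$ rows with $i\ge k+2$ are divisible by $t$. So $\det\chi$ vanishes to order at least $n-k+a$ at $p(u)$. This gives $a\le k$.

\smallskip
\noindent\textbf{Order at $q(u)$.} We use the same notation with $q$ and $b$ in place of $p$ and $a$, and with no condition on $v_2,\dots,v_{n+1}$. Since $q$ is not dominant, its differential kills some nonzero $\xi_0\in T_uB$, which we include in our basis. Then $s^i_{\xi_0}$ is divisible by $t$ for every $i\ge1$. In particular, $\det\chi$ vanishes at $q(u)$.

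Suppose that $b\ge2$. Then $F_0(0)=F_1(0)=0$, so by the smoothness of $X$ we have $F_l(0)\ne0$ for some $l\ge2$. Again we replace row $l$ by $\sum_{i\ge2}F_is^i_\xi$. By \eqref{e:contact}, this row is congruent to $-F_1s^1_\xi$ modulo $t^b$. So it is divisible by $t^{b-1}$, and its entry in column $\xi_0$ is divisible by $t^b$. After we divide the row by $t^{b-1}$, the column $\xi_0$ is still divisible by $t$. Thus for every $b\geq 1$, the form $\det\chi$ vanishes to order at least $b$ at $q(u)$.

\smallskip
The points $p(u)$ and $q(u)$ are distinct, so $(n-k+a)+b\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Theorem~\ref{t:BCD}, we have $j\le n$, and the lines $\ell_u$ form a congruence. The cycles $X\cdot\ell_u-Z_u$ form an effective divisor of degree $j$ over $B$ in the universal line. After shrinking $B$, we may assume that:
\begin{itemize}
\item $B$ is smooth, the map $u\mapsto\ell_u$ has finite fibers, and no $\ell_u$ lies in $M$ or in $X$;
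\item the components of this divisor are disjoint, and are finite and \'etale over $B$;
\item each component maps either into $M$ or into $X\setminus M$.
\end{itemize}
A line $\ell_u$ meets $M$ in at most one point. So the components which map into $M$ contribute $a\,p(u)$, for some $a\ge0$. Let $R'$ be the union of the other components.

Let $\Gamma\subset B$ be a rational curve. Each component of the preimage of $\Gamma$ in $R'$ has degree at most $n$ over $\Gamma$, and so has gonality at most $n$. By Lemma~\ref{l:curves}, its image in $X$ is a point. Hence the finite set $R'_u\subset\ell_u$ does not depend on $u\in\Gamma$. The line $\ell_u$ does vary along $\Gamma$, so this set has at most one point. Such curves $\Gamma$ exist because $B$ is uniruled. Therefore $R'$ is either empty or the graph of a morphism $q$. This proves the formula for $X\cdot\ell_u$, together with (1).

Suppose that $B$ is rational and $b>0$. Then $q$ is constant by (1), so $\ell_u$ is a general line through a fixed point of $X\setminus M$. Such a line is transverse to $X$ at that point, and it misses $X\cap M$, which has codimension at least $2$ in $\PP$. Thus $b=1$ and $a=0$, contradicting $j\ge2$. This proves (2).

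Finally, $B$ is covered by rational curves, so by (1) the map $q$ is not dominant. Part (3) now follows from Lemma~\ref{l:focal}.
\end{proof}

\subsection{The possible values}
We are now in a position to prove the main theorem, whose statement we recall.

\begin{customthm}{1}
Let $n\ge2$ and $d\ge 4n$. As $X$ ranges over the smooth hypersurfaces of degree $d$ in $\PP^{n+1}$,
\begin{enumerate}
\item the values of $\covgon(X)$ are exactly the integers $c$ with $d-n\le c\le\gamma(n,d)$;
\item the values of $\uniirr(X)$ are exactly the integers $c$ with $d-n\le c\le d-1$.
\end{enumerate}
\end{customthm}

\begin{proof}
By \eqref{e:bounds} and \eqref{e:semicont}, no other values occur. A very general hypersurface has $\uniirr=d-1$ by \cite{Ya}, and $\gamma(n,d)\le d-2$ by \eqref{e:BCFS}. Every remaining value therefore has the form $d-k$ with $2\le k\le n$, and it is enough to prove \eqref{e:values} for $X=X_G$. The upper bounds in \eqref{e:values} follow from Theorem~\ref{t:upper}, \eqref{e:bounds} and \eqref{e:semicont}. In particular, both invariants of $X$ are at most $d-2$.

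Write $\uniirr(X)=d-j$, and apply Theorem~\ref{t:structure} to a correspondence of this degree over $\PP^n$. By (2) we have $a=j>0$, and so $j\le k$ by (3). Thus $\uniirr(X)=d-k$.

Now write $\covgon(X)=d-j$, and apply Theorem~\ref{t:structure} to a correspondence of this degree over $T\times\PP^1$. If $a>0$, then $j\le k$. If $a=0$, then $b=j$, and by (1) the map $q$ is constant along the factor $\PP^1$. It remains to show that $\gamma(n,d)\le d-j$ in this case. This is the content of the next lemma.
\end{proof}

\begin{lem}\label{l:cones}
Let $2\le j\le n$. Suppose that there is a congruence, parametrized by an open subset $B\subset T\times\PP^1$, such that $\ell_{(s,\tau)}$ meets $X$ with multiplicity at least $j$ at a point $q(s)\notin M$ which depends only on $s\in T$. Then $\gamma(n,d)\le d-j$.
\end{lem}

\begin{proof}
The idea is that cones of this kind depend only on the jet of the equation at the vertex, and away from $M$ our family contains all jets.

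Let $S$ be the space of all forms of degree $d$, and let $S'=f+W\subset S$. Fix a chart $U=\{y_i\ne0\}\cong\CC^{n+1}$ which contains $q(s)$ for general $s$. In this chart, $W$ contains all polynomials of degree at most $d-k$. Let $J$ be the space of polynomials of degree less than $j$ on $\CC^{n+1}$. For $z\in U$ and $P\in S$, let $J_z(P)\in J$ be the part of degree less than $j$ of the polynomial $w\mapsto P(z+w)$. Since $j-1\le d-k$, both maps $J_z:S\to J$ and $J_z:S'\to J$ are surjective.

For each $\delta\ge1$, consider the triples $(z,v,\psi)$ in which $z\in U$, $\psi\in J$, and $v(\tau)$ is a vector of $n+1$ polynomials of degree at most $\delta$, subject to two conditions:
\begin{itemize}
\item the direction of $v(\tau)$ is not constant;
\item $\psi(t\,v(\tau))=0$ identically in $t$ and $\tau$.
\end{itemize}
For an irreducible component $\cR$ of this locally closed set, put
\[
\cZ=\{(P,z,v,\psi)\in S\times\cR\mid J_z(P)=\psi\},\qquad\cZ'=\cZ\cap(S'\times\cR).
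\]
Both are affine bundles over $\cR$. So they are irreducible, and
\begin{equation}\label{e:dims}
\dim\cZ-\dim S=\dim\cR-\dim J=\dim\cZ'-\dim S'.
\end{equation}
We define
\[
\epsilon:\cZ\times\Aff^2\to S\times U,\qquad (P,z,v,\psi,\tau,t)\mapsto(P,\;z+t\,v(\tau)).
\]
The preimage of $S'\times U$ is $\cZ'\times\Aff^2$. Let $\epsilon':\cZ'\times\Aff^2\to S'\times U$ be the restriction of $\epsilon$.

We claim that $\epsilon'$ is dominant for some $\delta$ and $\cR$. If $\epsilon'$ is not dominant, then the closure of its image contains $\{P\}\times U$ only for $P$ in a proper closed subset of $S'$. There are countably many choices of $j$, $U$, $\delta$ and $\cR$, so our very general $F$ lies outside all of these subsets. On the other hand, the hypothesis of the lemma says that the images of all the maps $\epsilon'$ together cover a dense open subset of $\{F\}\times U$. Such a subset is not contained in a countable union of proper closed subsets. This proves the claim.

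Fix this $\cR$. A general fiber of $\epsilon'$ is also a fiber of $\epsilon$. By \eqref{e:dims}, its dimension is $\dim(\cZ\times\Aff^2)-\dim(S\times U)$. Since $\cZ$ is irreducible, the theorem on the dimension of fibers shows that $\epsilon$ is dominant.

Now let $P\in S$ be very general, and let $Y=\{P=0\}$. There is a component $T_0$ of the fiber of $\cZ$ over $P$ such that $T_0\times\Aff^2\to U$ is dominant. At a general point the differential of this map is surjective. It has rank $2$ on the factor $\Aff^2$, because the direction of $v(\tau)$ is not constant. So we can choose a subvariety $T_1\subset T_0$ of dimension $n-1$ for which $T_1\times\Aff^2\to U$ is still dominant.

The lines $t\mapsto z+t\,v(\tau)$ then form a congruence over an open subset of $T_1\times\PP^1$. They meet $Y$ with multiplicity at least $j$ at $z$. The point $z$ depends only on the point of $T_1$, so it does not dominate $Y$. By Lemma~\ref{l:residual}, $Y$ has a correspondence of degree at most $d-j$ over $T_1\times\PP^1$. Hence $\gamma(n,d)=\covgon(Y)\le d-j$.
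\end{proof}

The proof of Theorem~\ref{thm1} is now complete.

\begin{rem}
The full strength of the assumption $d\ge4n$ was used only in Lemma~\ref{l:curves}. We do not know whether all the intermediate values occur when $n+2\le d<4n$.
\end{rem}

\section{Some Consequences}\label{sec:consequences}

In this section we record three further properties of the hypersurfaces $X_G$. The first two concern the extremal case $k=n$, and hold for all $d\ge n+2$. In this case we let $B$ be the congruence of Theorem~\ref{t:upper} and $Z$ the correspondence given by Lemma~\ref{l:residual}. By \eqref{e:bounds}, the degree of $Z$ cannot be less than $d-n$. Therefore
\begin{equation}\label{e:fullresidual}
Z_u=X\cdot\ell_u-n\,(\ell_u\cap M)
\end{equation}
for general $u\in B$.

\subsection{Points of low degree}

\begin{cor}
Let $X$ be as in Corollary~\ref{c:sharp}, with $H$ defined over a number field $K$. Then the closed points of degree $d-n$ over $K$ are Zariski dense in $X$.
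\end{cor}

\begin{proof}
The congruence is defined over $\QQ$, so by \eqref{e:fullresidual} the geometrically irreducible variety $Z$ is defined over $K$. It has degree $d-n$ over the open subset $B\subset\Aff^n$. By Hilbert's irreducibility theorem, $Z_u$ is a closed point of degree $d-n$ on the line $\ell_u$ for a Zariski dense set of $u\in B(K)$. These points are dense in $Z$, and $Z$ dominates $X$.
\end{proof}

For $d=n+2$, the hypersurface is Calabi--Yau and the points are quadratic. For instance, the quadratic points over $\QQ$ are Zariski dense on the smooth quintic threefold
\[
x_0^4x_1+x_1^4x_2+x_2^4x_3+x_3^4y+y^5=0 .
\]

\subsection{Curves of minimal gonality}
Chen--Martin ask in \cite[\S2.1]{CM} whether every family which computes the covering gonality of a smooth hypersurface of large degree and dimension $n\ge4$ comes from singular plane curves. Other families were noticed in some low dimensions in \cite{BCFS}. Our examples give such families in every dimension.

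\begin{cor}
The covering gonality of each hypersurface in Corollary~\ref{c:sharp} is computed by a family of curves which do not lie in planes.
\end{cor}

\begin{proof}
For a general line $\Gamma\subset B$, the preimage of $\Gamma$ in $Z$ is irreducible by Bertini's theorem. Its image $C_\Gamma\subset X$ has gonality at most $d-n$, and these curves cover $X$. So they compute the covering gonality. Since $d-n\ge2$, the span of $C_\Gamma$ contains $\ell_u$ for all $u\in\Gamma$.

If $C_\Gamma$ were a plane curve, then any two lines of the congruence would meet. They do not all lie in one plane, so they would have a common point. But a general line through a fixed point is nowhere tangent to $X$, whereas every $\ell_u$ is tangent to $X$.
\end{proof}

\subsection{The degree of irrationality}
Finally, we return to arbitrary $k$. Although $\uniirr(X_G)$ drops as $k$ grows, the degree of irrationality does not.

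\begin{cor}
Let $2\le k\le n$ and $d\ge4n$, and let $G\in W$ be very general. Then $\irr(X_G)=d-1$. Hence the difference $\irr-\uniirr$ takes exactly the values $0,1,\dots,n-1$ on smooth hypersurfaces of degree $d$ in $\PP^{n+1}$.
\end{cor}

\begin{proof}
Write $X=X_G$. Projection from a point of $X$ has degree $d-1$. Suppose that there is a dominant map $X\dashrightarrow\PP^n$ of degree at most $d-2$. By Theorem~\ref{t:structure}(2), the lines spanned by its fibers are tangent to $X$ at the point where they meet $M$. By Theorem~\ref{t:BCD}(2), a general point $\eta\in\PP$ lies on exactly one of them. So we obtain a rational map $p:\PP\dashrightarrow X$ such that $\eta$ lies in the tangent hyperplane to $X$ at $p(\eta)$.

The closure of the graph of $p$ is an $(n+1)$-dimensional subvariety $\Sigma$ of the bundle of tangent hyperplanes $\pi:\PP(E)\to X$. Here
\[
E=\ker\big(V\otimes\cO_X\to\cO_X(d-1)\big)
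\]
has rank $n+1$. If $\zeta$ is the pullback of the hyperplane class under $\PP(E)\to\PP$, then $\zeta^{n+1}\cdot\Sigma=1$.

On the other hand, the projective bundle formula gives $[\Sigma]=\sum_{i=1}^{n}\zeta^{i-1}\cdot\pi^*\alpha_i$ for some cycle classes $\alpha_i$ of dimension $i$ on $X$. The total Segre class of $E$ is $s(E)=c(\cO_X(d-1))$. Therefore
\[
\zeta^{n+1}\cdot\Sigma=\sum_{i=1}^n s_i(E)\cdot\alpha_i=(d-1)\deg\alpha_1 ,
\]
which is a contradiction. So $\irr(X)=d-1$.

By \eqref{e:values}, the difference $\irr-\uniirr$ equals $k-1$ for $X_G$. It equals $0$ for a very general hypersurface by \cite{Ya}. It is never more than $n-1$, by \eqref{e:bounds} and the bound $\irr\le d-1$.
\end{proof}

\end{document}
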